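\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Simple characteristic quotients from the Cayley tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulon and Fournier-Facio proved that a non-abelian free group of finite rank has continuum many infinite simple characteristic quotients. We give an elementary, self-contained proof. It imposes one explicit family of relations on $\Aut(F_n)$, and uses bounded cancellation and a count of triangles in a planar surface to show that the group does not collapse.
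\end{abstract}

\section{Introduction}

A quotient of a group is \emph{characteristic} when every automorphism of the group preserves its kernel. Problem 6.45 of the Kourovka Notebook \cite{kourovka}, posed by Wiegold, asks whether such a quotient of the free group $F_n$ can be infinite and simple. Coulon and Fournier-Facio settled it with the following result \cite[Theorem 1.1]{CFF}, of which this note gives a new proof.

\begin{theorem}[Corollary \ref{cor:answer}]
\label{intro:answer}
Let $n \geq 2$. There are continuum many isomorphism classes of infinite, simple, $2$-generated groups of the form $F_n/N$ with $N$ characteristic in $F_n$.
\end{theorem}

The original proof rests on two substantial theorems. The first, due to Genevois and Horbez \cite{GH}, is that $\Aut(F_n)$ is acylindrically hyperbolic; it uses the boundary of Outer space and projection complexes \cite{BBF,BBFS}. The second is Hull's small cancellation theorem \cite{hull}, which builds on \cite{DGO,osin}. Hull's theorem is applied infinitely many times to reach a simple group, and the quotients are told apart by embedding continuum many finitely generated groups in them. A shorter argument \cite[Theorem 3.2]{CFF}, credited there to a referee, produces one infinite simple characteristic quotient. It needs the same two theorems, together with the acylindrical hyperbolicity of Higman's group.

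\medskip

None of these results is used here. We assume only Nielsen's generators of $\Aut(F_n)$, Stallings folds, and textbook facts about trees and surfaces. Let $x_1, \dots, x_n$ be a basis, and view $F_n$ inside $\Aut(F_n)$ as the group of inner automorphisms. Everything follows from the next statement.

\begin{theorem}[Theorem \ref{thm:sc}]
\label{intro:sc}
Let $b = x_nx_1$. There are explicit elements $a \in F_n$ and $w_1, w_2, \ldots \in \langle a, b\rangle$ with the following property. If $\gamma_1, \gamma_2, \ldots \in \Aut(F_n)$ send $b$ to positive words, then the normal closure of $\{w_j\gamma_j : j \geq 1\}$ is a proper subgroup of $\Aut(F_n)$.
\end{theorem}

We choose the first few $\gamma_j$ to generate $\Aut(F_n)$, so that $a$ and $b$ generate the quotient. Each later $\gamma_j$ is chosen freely from $\{1,b\}$. Different choices lead to different maximal normal subgroups, and counting them shows that all but countably many of the resulting simple groups are infinite.

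\medskip

Several ideas come from earlier work. We take from \cite{CFF} the plan of making $F_n$ surject onto a quotient of $\Aut(F_n)$ and then dividing by a maximal normal subgroup; the last step goes back to Higman \cite{higman}. Relators of the shape $w\gamma$ are those of \cite{hull}. Lemma \ref{lem:persistence} is a quantitative form, for one explicit word, of the \emph{persistence of long intersections} of \cite{GH}; see \cite{BBW} for a related study of inner automorphisms. The rigidity in Lemma \ref{lem:word}(2) is known for generic words \cite{KSS}. Lemmas \ref{lem:order} and \ref{lem:triangle} are modelled on the standard paths of \cite[Lemma 3.6]{BBFS}, which adapts a lemma of Hull and Osin \cite{HO}. The proof of Theorem \ref{thm:sc} combines tracks in the sense of Dunwoody \cite{dunwoody} with the usual cancellation of two cells in a van Kampen diagram \cite[Chapter V]{LS}.

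\medskip

We end by indicating which further results of \cite{CFF} are not recovered.

\section{Small cancellation in $\Aut(F_n)$}

Fix $n \geq 2$. Write $F = F_n$ and $G = \Aut(F)$, and identify $u \in F$ with the automorphism $v \mapsto uvu^{-1}$. Let $T$ be the Cayley tree of $F$. The action of $F$ on the set of ends $\partial T$ extends naturally to $G$. An element $u \in F \setminus \{1\}$ has a word length $|u|$, a translation length $\|u\|$, and an axis $A_u$, oriented from an end $u^-$ to an end $u^+$.

We recall some standard facts \cite{serre,CM}. A vertex at distance $D$ from $A_u$ is moved by $u$ a distance $\|u\| + 2D$. If $A_u$ and $A_v$ are at distance $D > 0$, then $\|uv\| = \|u\| + \|v\| + 2D$. If they share a segment of length $\|u\| + \|v\|$, then $u$ and $v$ commute. Finitely many subtrees that meet pairwise have a common vertex.

\subsection{A rigid word}

For $\varphi \in G$, set
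\[
L(\varphi) = \min_{v \in F} \max_i |v^{-1}\varphi(x_i)v|.
\]
We call $\varphi$ \emph{normalized} if the minimum is attained at $v = 1$. This can always be arranged by composing $\varphi$ on the left with an inner automorphism. The first lemma is bounded cancellation \cite{cooper}, with the constant of \cite[Lemma 3.1]{BFH}; we recall the proof.

\begin{lemma}
\label{lem:bcc}
Let $\varphi$ be normalized and $L = L(\varphi)$. If a vertex $v$ lies on the geodesic between two points of $F \cup \partial T$, then $\varphi(v)$ is within $nL$ of the geodesic between their images. In particular, $|\varphi(uv)| \geq |\varphi(u)| + |\varphi(v)| - 2nL$ whenever the product $uv$ is reduced.
\end{lemma}

\begin{proof}
Represent $\varphi$ by a map of roses, and subdivide the source into at most $nL$ edges so that edges map to edges. By \cite{stallings}, this map is a composition of at most $nL$ folds, each a homotopy equivalence. The lift of such a fold to the universal covers is $1$-Lipschitz, and it identifies two edges only if they are adjacent. So it sends a geodesic segment into the $1$-neighbourhood of the geodesic between the images of its endpoints. These errors add up under composition. The case of ends follows by taking limits.
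\end{proof}

Let $m = n(n+1)/2$, and for $\varphi \in G$ put
\[
s(\varphi) = \sum_i (m+i)\,\|\varphi(x_i)\| + \sum_{i<j} \|\varphi(x_ix_j)\|.
\]
Fix an integer $K > 2mn(s(\id)+1)$ and define
\[
a = x_1^{K(m+1)} \cdots x_n^{K(m+n)} \prod_{i<j} (x_ix_j)^K,
\]
with the pairs $(i,j)$ in lexicographic order. This positive word is a product of $m$ powers. It starts with $x_1$, ends with $x_n$, and has length $Ks(\id)$. In the cyclic word $a$, the only maximal powers of a letter with exponent greater than $1$ are the $x_i^{K(m+i)}$. The subword $x_2^2x_1^2$ does not occur, and $x_1^2x_2^2$ occurs exactly once. In particular $a$ is not a proper power.

\begin{lemma}
\label{lem:word}
Let $\varphi \in G$.
\begin{enumerate}
\item $\|\varphi(a)\| \geq L(\varphi)$.
\item If $\varphi(a)$ commutes with $a$, then $\varphi \in \langle a \rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a normalization of $\varphi$, and let $R$ be the largest of the $m$ translation lengths appearing in $s(\sigma) = s(\varphi)$. The vertices moved at most $R$ by $\sigma(x_i)$ form a subtree $T_i$ containing its axis. Let $i<j$. If the axes of $\sigma(x_i)$ and $\sigma(x_j)$ are at distance $D > 0$, then $\|\sigma(x_i)\| + 2D \leq \|\sigma(x_ix_j)\| \leq R$, so $T_i$ meets the axis of $\sigma(x_j)$. Hence the $T_i$ meet pairwise and have a common vertex. This gives $L(\varphi) \leq R \leq s(\varphi)$.

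Applied to the $km$ powers that make up $a^k$, Lemma \ref{lem:bcc} gives $|\sigma(a)^k| \geq k(Ks(\varphi) - 2mnL(\varphi))$. Letting $k \to \infty$, we get
\begin{equation}
\label{eq:stretch}
\|\varphi(a)\| \geq (K - 2mn)\,s(\varphi),
\end{equation}
and (1) follows.

Suppose that $\varphi(a)$ commutes with $a$. Neither is a proper power, so $\varphi(a) = a^{\pm 1}$ and $\|\varphi(a)\| = Ks(\id)$. By \eqref{eq:stretch} and the choice of $K$, the integer $s(\varphi)$ is at most $s(\id)$. If some $\|\sigma(x_i)\|$ were at least $2$, we would have $s(\varphi) - s(\id) \geq m + 1 - \binom n2 > 0$. So every $\sigma(x_i)$ is conjugate to a letter $x_l^{\pm1}$. Each $\|\sigma(x_ix_j)\|$ is then even and positive, and $s(\varphi) \leq s(\id)$ forces it to be $2$. Thus $|\sigma(x_i)| \leq R = 2$, and $\sigma(x_i)$ is itself a letter.

Now $\sigma(a)$ is a cyclic permutation of $a^{\pm 1}$. The exponents $K(m+i)$ are distinct, so $\sigma(x_i) = x_i^{\pm1}$, with the same sign for all $i$. A minus sign would mean that the cyclic word $a$ reads the same backwards, and so contains $x_2^2x_1^2$. Therefore $\sigma = \id$. So $\varphi$ is inner and centralizes $a$, whence $\varphi \in \langle a \rangle$.
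\end{proof}

\subsection{Marks}

Let $\pi_u$ be the projection to $A_u$. For ends $\xi, \eta \neq u^\pm$, let $t_u(\xi,\eta)$ be the signed distance from $\pi_u(\xi)$ to $\pi_u(\eta)$, divided by $\|u\|$. Thus $A_u$ meets the line from $\xi$ to $\eta$ in length $|t_u(\xi,\eta)| \, \|u\|$. These numbers are invariant under $F$ but not under $G$, so we replace them by invariant ones.

Let $\cA = \{\varphi(a) : \varphi \in G\}$. For $g = \varphi(a)$ and ends $\xi,\eta \neq g^\pm$, set
\[
d_g(\xi,\eta) = t_a(\varphi^{-1}\xi, \varphi^{-1}\eta).
\]
By Lemma \ref{lem:word}(2), this does not depend on the choice of $\varphi$, and the stabilizer of $g$ in $G$ is $\langle g \rangle$. For $\psi \in G$ and $k \in \mathbb Z$ we have
\[
d_{\psi(g)}(\psi\xi,\psi\eta) = d_g(\xi,\eta), \qquad d_g(\xi,\eta) + d_g(\eta,\zeta) = d_g(\xi,\zeta), \qquad d_g(\xi, g^k\xi) = k.
\]
Moreover $d_g = t_g$ when $g$ is conjugate to $a$ in $F$.

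\begin{lemma}
\label{lem:persistence}
Let $C = 5|a| + 4n + 3$ and $g \in \cA$.
\begin{enumerate}
\item $|d_g(\xi,\eta) - t_g(\xi,\eta)| \leq C$ for all ends $\xi,\eta \neq g^\pm$.
\item If $u$ is primitive or lies in $\cA \setminus \{g\}$, then $u^\pm \notin \{g^-,g^+\}$ and $|t_g(u^-,u^+)| \leq C$. In particular $A_g \cap A_u$ has length at most $C\|g\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) with the smaller constant $C_0 = 2(n+|a|)+1$. Write $g = \varphi(a)$. By $F$-invariance we may assume that $\varphi$ is normalized. Put $L = L(\varphi)$, so that $L \leq \|g\|$ by Lemma \ref{lem:word}(1).

Let $\xi \neq a^\pm$ be an end. The vertex $v = \pi_a(\xi)$ lies on all three sides of the tripod spanned by $a^-, a^+, \xi$. By Lemma \ref{lem:bcc}, $\varphi(v)$ is within $nL$ of all three sides of the image tripod, and hence of its centre $\pi_g(\varphi\xi)$. Write $v = a^kv'$ with $v'$ a proper prefix of $a$. Then $\varphi(v)$ is within $|a|L$ of $g^k$. Therefore $\pi_g(\varphi\xi)$ is within $(n+|a|)\|g\|$ of $g^k\pi_g(1)$. If a second end $\eta$ gives the exponent $l$, we obtain
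\[
|t_g(\varphi\xi,\varphi\eta) - (l-k)| \leq 2(n+|a|) \quad \text{and} \quad |t_a(\xi,\eta) - (l-k)| \leq 1,
\]
as required.

For (2), Lemma \ref{lem:word}(2) shows that distinct elements of $\cA$ do not commute. It also shows that no automorphism inverts $a$, so $g$ is not primitive. As $g$ is not a proper power, it commutes with no primitive element. Hence $u$ and $g$ do not commute, and their axes share no end. Choose $\psi \in G$ with $u_0 = \psi(u) \in \{a, x_1\}$, and let $h = \psi(g)$. The axes of $h$ and $u_0$ meet in length less than $\|h\| + |a|$, so $|t_h(u_0^-,u_0^+)| \leq 1 + |a|$. Applying (1) twice, together with the invariance of $d$, gives $|t_g(u^-,u^+)| \leq 1 + |a| + 2C_0 = C$.
\end{proof}

Let $X \subset \partial T$ be the $G$-invariant set of ends $u^+$ with $u$ primitive. Every $d_g$ is defined on $X \times X$.

\begin{definition}
Let $\xi, \eta \in X$. An element $g \in \cA$ is a \emph{mark} of $(\xi,\eta)$ if its \emph{weight} $|d_g(\xi,\eta)|$ is at least $40C$. We then write $I_g$ for the intersection of $A_g$ with the line from $\xi$ to $\eta$.
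\end{definition}

By Lemma \ref{lem:persistence}, the segment $I_g$ has length at least $39C\|g\|$, and it meets the segment of any other mark in length at most $C\|g\|$. So none of these segments contains another. They are therefore linearly ordered from $\xi$ to $\eta$, and the order is the same whether we compare initial points, midpoints or terminal points. We order the marks accordingly.

\begin{lemma}
\label{lem:order}
A pair $(\xi,\eta)$ has finitely many marks. Every $\psi \in G$ sends them to the marks of $(\psi\xi,\psi\eta)$, preserving weights and order.
\end{lemma}

\begin{proof}
If $\xi = \eta$ there are no marks. Otherwise, the line from $\xi$ to $\eta$ consists of a compact segment $J$ and two rays, each in the axis of a primitive element. By Lemma \ref{lem:persistence}(2), the axis of a mark $g$ meets $J$ in length at least $37C\|g\|$. So $g$ sends a vertex of $J$ to a vertex of $J$, which leaves finitely many possibilities.

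Marks and weights are invariant by definition. Let $g < h$ be marks. The terminal point of $I_h$ lies on $A_h$ and projects to the point $\pi_g(\eta)$ of $A_g$. The projection of $A_h$ to $A_g$ has length at most $C\|g\|$, so $|d_g(h^+,\eta)| \leq 2C$. If instead $h < g$, the same argument gives $|d_g(\xi,h^+)| \leq 2C$, and so $|d_g(h^+,\eta)| \geq 38C$. Thus the order can be read from the invariant function $d$.
\end{proof}

Take a Euclidean triangle with corners labelled by $\xi,\eta,\zeta \in X$. On each side, draw one dot for each mark of the corresponding pair, in order. A mark $g$ of $(\xi,\eta)$ \emph{turns around $\xi$} if $d_g(\eta,\zeta) = 0$. In that case $d_g(\xi,\eta) = d_g(\xi,\zeta)$, so $g$ is also a mark of $(\xi,\zeta)$, and we pair its two dots. We do the same at the other corners. A dot left unpaired is a \emph{dead end} of the triangle.

\begin{lemma}
\label{lem:triangle}
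The paired dots can be joined by disjoint arcs in the triangle, and each side has at most two dead ends.
\end{lemma}

\begin{proof}
This is clear if two of the labels coincide. Otherwise, let $o$ be the centre of the tripod spanned by $\xi,\eta,\zeta$. If $g$ turns around $\xi$, then $A_g$ meets the line from $\eta$ to $\zeta$ in length at most $C\|g\|$. So the segments of $g$ on the two lines leaving $\xi$ have the same initial point, and their midpoints lie strictly between $\xi$ and $o$. Consequently the marks turning around $\xi$ appear in the same order on both sides at $\xi$, and they precede the marks turning around the other corners. The same holds at $\eta$ and $\zeta$, so the arcs can be drawn disjointly.

Suppose that $f < g < h$ are marks of $(\xi,\eta)$ such that $f$ and $h$ are dead ends. Let $\varepsilon$ be the sign of $d_g(\xi,\eta)$. We claim that
\[
\varepsilon\, d_g(\xi,\zeta) \leq 2C.
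\]
By Lemma \ref{lem:order} we may apply an automorphism and assume that $f = a$, so that $d_f = t_f$. Since $f$ is a dead end, $\xi$, $\eta$ and $\zeta$ have three distinct projections to $A_f$. Hence $o \in I_f$. The part of $I_g$ before $o$ then lies in $I_f$, and has length at most $C\|g\|$. The rest of $I_g$ lies on the line from $\zeta$ to $\eta$. It follows that $\varepsilon\, t_g(\zeta,\eta) \geq \varepsilon\, t_g(\xi,\eta) - C$, that is, $\varepsilon\, t_g(\xi,\zeta) \leq C$. The claim now follows from Lemma \ref{lem:persistence}(1).

Reversing the line and using $h$ in place of $f$, we get $\varepsilon\, d_g(\zeta,\eta) \leq 2C$. Adding the two inequalities shows that $g$ has weight at most $4C$, a contradiction. So no mark lies between two dead ends.
\end{proof}

\subsection{The Small Cancellation Theorem}

Let $b = x_nx_1$, a primitive element, and let $\omega = b^+ \in X$. For $j \geq 1$, put $k_j = 40C + 18j$ and
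\[
w_j = a^{k_j+1}\,b\;a^{k_j+2}\,b \cdots a^{k_j+18}\,b.
\]
No exponent of $a$ is used twice in the whole family.

\begin{lemma}
\label{lem:relator}
Let $\gamma \in G$ be such that $\gamma(b)$ is a positive word, and let $\rho = w_j\gamma$. Then $(\omega,\rho\omega)$ has exactly $18$ marks $g_1, \dots, g_{18}$, and $d_{g_i}(\omega,\rho\omega) = k_j+i$.
\end{lemma}

\begin{proof}
The line from $\omega$ to $\rho\omega$ spells the reduced word
\[
\cdots b^{-1}b^{-1} \cdot a^{k_j+1}\,b \cdots a^{k_j+18}\,b \cdot \gamma(b)\gamma(b) \cdots.
\]
The block $a^{k_j+i}$ lies on the axis of a conjugate $g_i$ of $a$. It is preceded by $x_n^{-1}$ or $x_1$ and followed by $x_n$, whereas $a$ ends with $x_n$ and starts with $x_1$. So this block is the whole intersection of the line with $A_{g_i}$, and $d_{g_i}(\omega,\rho\omega) = t_{g_i}(\omega,\rho\omega) = k_j+i$.

The line consists of $38$ pieces: the $18$ blocks, $18$ copies of $b$, and two rays. Each piece lies on the axis of some $g_i$ or of a primitive element. By Lemma \ref{lem:persistence}, any other $g \in \cA$ satisfies $|d_g(\omega,\rho\omega)| \leq 38C + C$, and is not a mark.
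\end{proof}

\begin{theorem}
\label{thm:sc}
Let $\gamma_1, \gamma_2, \ldots \in G$ be such that every $\gamma_j(b)$ is a positive word. Let $M$ be the normal closure in $G$ of the elements $\rho_j = w_j\gamma_j$. Then no non-trivial element of $M$ fixes $\omega$. In particular $b \notin M$.
\end{theorem}

\begin{proof}
Suppose that $\mu \in M \setminus \{1\}$ fixes $\omega$. Write
\[
\mu = \alpha_1r_1\alpha_1^{-1} \cdots \alpha_pr_p\alpha_p^{-1},
\]
where $\alpha_i \in G$, each $r_i$ is some $\rho_j^{\pm1}$, and $p \geq 1$ is as small as possible.

\medskip
\emph{The surface.} Label the sides of a $(3p+1)$-gon in order by $\alpha_1, r_1, \alpha_1^{-1}, \dots, \alpha_p, r_p, \alpha_p^{-1}, \mu^{-1}$. Cut it along diagonals into $3p-1$ triangles, and label the diagonals so that the product around every triangle is trivial. For each $i$, glue the side $\alpha_i$ to the side $\alpha_i^{-1}$. The result is a disc $\Sigma$ with $p$ holes, in which every boundary component is a single edge.

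Reading labels along paths defines a homomorphism $\pi_1(\Sigma) \to G$. It also gives an equivariant labelling of the vertices of the universal cover $\tilde\Sigma$ by elements of $G$, in which an edge labelled $\beta$ runs from a vertex $\alpha$ to a vertex $\alpha\beta$. On such an edge, draw the dots of the pair $(\alpha\omega,\alpha\beta\omega)$. In each triangle, draw the arcs of Lemma \ref{lem:triangle}. By Lemma \ref{lem:order} this can be done equivariantly, so the dots, their weights and the arcs descend to $\Sigma$. The arcs fit together into disjoint embedded paths and circles, which we call \emph{tracks}.

\medskip
\emph{Some track joins two holes.} The outer boundary has no dots, because $\mu\omega = \omega$. By Lemma \ref{lem:relator}, the holes carry $18p$ dots in total. Starting from any one of them, follow the arcs for as long as possible. We stop either at another dot on a hole or at a dead end of a triangle, and each dead end stops at most one such path. By Lemma \ref{lem:triangle}, there are at most $6(3p-1) < 18p$ dead ends. So some track $\tau$ joins two distinct dots on holes.

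The weight is constant along $\tau$, and it determines both the index $j$ and the mark of $(\omega,\rho_j\omega)$. Hence $\tau$ joins two different holes, bounded by edges $e$ and $e'$. We can orient these edges so that both have the same label $\rho = \rho_j$, and $\tau$ meets both at the dot of the same mark $g_i$.

\medskip
\emph{The two holes cancel.} Lift $\tau$ to $\tilde\Sigma$. The lift joins an edge from $\alpha$ to $\alpha\rho$ to an edge from $\alpha'$ to $\alpha'\rho$. All of its dots represent a single element $g \in \cA$, and $g = \alpha(g_i) = \alpha'(g_i)$. So $\alpha'\alpha^{-1}$ fixes $g$, and therefore $\alpha' = g^k\alpha$ for some $k \in \mathbb Z$.

Orient each edge met by the lift so that $d_g$ is positive on it. By Lemma \ref{lem:relator}, the first and last edges have initial vertices $\alpha$ and $\alpha'$. By the definition of turning, the initial vertices $\beta,\beta'$ of two consecutive edges lie on the same side of the track and satisfy $d_g(\beta\omega,\beta'\omega) = 0$. Summing along the track gives
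\[
k = d_g(\alpha\omega, g^k\alpha\omega) = d_g(\alpha\omega,\alpha'\omega) = 0.
\]
Thus $\alpha = \alpha'$.

Let $q$ be the path in $\Sigma$ that runs forward along $e$ from its vertex to $\tau$, follows $\tau$, and runs backward along $e'$ to its vertex. Its label is $\alpha^{-1}\alpha' = 1$. Let $c$ be the simple closed curve in the interior of $\Sigma$ that bounds a regular neighbourhood of $e \cup \tau \cup e'$. Since $e$ and $e'$ point to the same side of $\tau$, the curve $c$ is freely homotopic to $e^{-1}qe'q^{-1}$, whose label is $\rho^{-1}\rho = 1$.

We may therefore replace this neighbourhood by a disc. This produces a disc with $p-2$ holes and a homomorphism from its fundamental group to $G$, with the same conjugacy classes as before on the remaining boundary components. Hence $\mu$ is a product of $p-2$ conjugates of elements $\rho_j^{\pm1}$, which contradicts the choice of $p$.
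\end{proof}

\section{Simple characteristic quotients}

It remains to choose the $\gamma_j$.

\begin{corollary}
\label{cor:answer}
Up to isomorphism, $F$ has continuum many characteristic quotients that are infinite, simple and $2$-generated.
\end{corollary}

\begin{proof}
Let $\gamma_1, \dots, \gamma_r$ list the permutations of the basis and the Nielsen moves $x_i \mapsto x_ix_l$ and $x_i \mapsto x_lx_i$, for $i \neq l$. Each of them sends $b$ to a positive word. They generate $G$ by Nielsen's theorem \cite{nielsen}, since these moves and their inverses can invert a basis element:
\[
(x,y) \to (xy,y) \to (xy,x^{-1}) \to (y,x^{-1}) \to (x^{-1},y).
\]

Given a set $E \subset \{r+1, r+2, \dots\}$, extend the list by putting $\gamma_j = b$ for $j \in E$, and $\gamma_j = 1$ for all other $j > r$. These automorphisms fix $b$. By Theorem \ref{thm:sc}, the elements $w_j\gamma_j$ lie in a proper normal subgroup of $G$. As $G$ is finitely generated, Zorn's lemma enlarges it to a maximal proper normal subgroup $P_E$.

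In the simple group $G/P_E$, the generators $\gamma_1, \dots, \gamma_r$ are equal to $w_1^{-1}, \dots, w_r^{-1}$. So this group is generated by the images of $a$ and $b$. In particular $F$ maps onto it, with kernel $N_E = F \cap P_E$. This kernel is normal in $G$, which means that it is characteristic in $F$.

The subgroups $N_E$ are pairwise distinct. Indeed, if $j \in E \setminus E'$, then $w_jb \in N_E$ and $w_j \in N_{E'}$. If $N_E = N_{E'}$, this characteristic subgroup would contain $b$, and hence every primitive element. It would then equal $F$, whereas $F/N_E$ is non-trivial.

There are only countably many homomorphisms from $F$ to a given countable group. So each isomorphism class occurs as $F/N_E$ for at most countably many $E$, and continuum many classes occur. Only countably many of these classes consist of finite groups.
\end{proof}

\section{Outlook}

The machinery used in \cite{CFF} yields more than Theorem \ref{intro:answer}. It applies to many groups besides $F_n$, it gives quotients with prescribed subgroups and torsion, and it gives continuum many quasi-isometry classes. We have not reproved these refinements. One of them suggests a natural test of the method.

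\begin{question}
Can the argument with tracks be adapted to give an elementary proof that every countable group embeds in a simple characteristic quotient of $F_n$?
\end{question}

\footnotesize

\begin{thebibliography}{BBFS19}

\bibitem[BBF15]{BBF}
M.~Bestvina, K.~Bromberg, and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 1--64.

\bibitem[BBFS19]{BBFS}
M.~Bestvina, K.~Bromberg, K.~Fujiwara, and A.~Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. \textbf{65} (2019), 1--32.

\bibitem[BBW]{BBW}
M.~Bestvina, M.~R. Bridson, and R.~D. Wade, \emph{On the geometry of the free factor graph for $\mathrm{Aut}(F_N)$}, arXiv:2312.03535.

\bibitem[BFH97]{BFH}
M.~Bestvina, M.~Feighn, and M.~Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. \textbf{7} (1997), 215--244.

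\bibitem[CFF]{CFF}
R.~Coulon and F.~Fournier-Facio, \emph{Infinite simple characteristic quotients}, arXiv:2312.11684.

\bibitem[CM87]{CM}
M.~Culler and J.~W. Morgan, \emph{Group actions on $\mathbb R$-trees}, Proc. London Math. Soc. (3) \textbf{55} (1987), 571--604.

\bibitem[Coo87]{cooper}
D.~Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra \textbf{111} (1987), 453--456.

\bibitem[DGO17]{DGO}
F.~Dahmani, V.~Guirardel, and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem[Dun85]{dunwoody}
M.~J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem[GH21]{GH}
A.~Genevois and C.~Horbez, \emph{Acylindrical hyperbolicity of automorphism groups of infinitely ended groups}, J. Topol. \textbf{14} (2021), 963--991.

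\bibitem[Hig51]{higman}
G.~Higman, \emph{A finitely generated infinite simple group}, J. London Math. Soc. \textbf{26} (1951), 61--64.

\bibitem[HO13]{HO}
M.~Hull and D.~Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. \textbf{13} (2013), 2635--2665.

\bibitem[Hul16]{hull}
M.~Hull, \emph{Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. \textbf{10} (2016), 1077--1119.

\bibitem[KM]{kourovka}
E.~I. Khukhro and V.~D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka notebook}, arXiv:1401.0300.

\bibitem[KSS06]{KSS}
I.~Kapovich, P.~Schupp, and V.~Shpilrain, \emph{Generic properties of Whitehead's algorithm and isomorphism rigidity of random one-relator groups}, Pacific J. Math. \textbf{223} (2006), 113--140.

\bibitem[LS01]{LS}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Classics in Mathematics, Springer-Verlag, Berlin, 2001.

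\bibitem[Nie24]{nielsen}
J.~Nielsen, \emph{Die Isomorphismengruppe der freien Gruppen}, Math. Ann. \textbf{91} (1924), 169--209.

\bibitem[Osi16]{osin}
D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem[Ser80]{serre}
J.-P. Serre, \emph{Trees}, Springer-Verlag, Berlin, 1980.

\bibitem[Sta83]{stallings}
J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\end{thebibliography}

\end{document}
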